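\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A flow proof of the prescribed point area bound]{A flow proof of the area bound for minimal submanifolds through a prescribed point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Brendle and Hung proved that a $k$-dimensional minimal submanifold of the unit ball which contains a point $y$ and has its boundary on the unit sphere has area at least $|B^k| \, (1-|y|^2)^{\frac{k}{2}}$. We give a short proof, including the case of equality, which uses neither the divergence theorem nor the coarea formula. An explicit flow on the submanifold inflates a small disk around $y$ to the required area, and a quadratic polynomial keeps it inside the ball.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the least possible area of a minimal submanifold of the unit ball $B^n \subset \mathbb{R}^n$ through a given point. When that point is the center, the answer comes from the classical monotonicity formula (see \cite{Simon}):

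\begin{theorem}
\label{center}
If a $k$-dimensional minimal submanifold $\Sigma$ of the unit ball contains the origin and has its boundary on $\partial B^n$, then its area is at least $|B^k|$.
\end{theorem}

For other points, the sharp bound was found by Alexander and Osserman \cite{AO} for minimal disks in $\mathbb{R}^3$, and by Alexander, Hoffman, and Osserman \cite{AHO} for area minimizers. The general case is due to Brendle and Hung:

\begin{theorem}[Brendle and Hung \cite{BH}]
\label{main}
Suppose that $y \in B^n$, and that $\Sigma$ is a $k$-dimensional minimal submanifold of the unit ball with $y \in \Sigma$ and $\partial \Sigma \subset \partial B^n$. Then
\[|\Sigma| \geq |B^k| \, (1-|y|^2)^{\frac{k}{2}}.\]
Equality holds only if $\Sigma$ is a flat $k$-dimensional disk orthogonal to $y$.
\end{theorem}

The proof in \cite{BH} applies the divergence theorem to a vector field with a pole at $y$, given by different formulas for $k=2$ and $k>2$. Berndtsson \cite{Berndtsson} obtained the inequality, in a more general form, by repeated integration by parts against a singular kernel, again treating $k=2$ separately. The simplest proof we know of is due to Zhu \cite{Zhu}. He combines the coarea formula with the divergence theorem to differentiate the area of $\Sigma$ inside a family of balls with moving centers. His method was developed further in \cite{NZ} and \cite{Pham}.

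We prove Theorem \ref{main} by letting the points of $\Sigma$ flow along the tangential part of a dilation with moving center. By minimality, this flow multiplies all areas by a known factor. By the chain rule, a small disk around $y$ never reaches the boundary. Its image is therefore a subset of $\Sigma$ of known area, and this gives the bound. The argument is the same in every dimension and codimension, and it does not rely on Theorem \ref{center}.

The balls $\{F_t<1\}$ below are those of Zhu. So are the vector field, up to a factor depending on $t$, and the difference of squares in (\ref{decrease}). Comparing volumes by means of a flow with prescribed divergence is also a classical idea (cf.~\cite{Moser}). Our contribution is to follow the integral curves of Zhu's field instead of computing its flux, and to observe that the polynomial $F_t$ cannot increase along them. This replaces the analytic part of the earlier proofs by an inclusion of sets. There is no singular integrand and no boundary integral, the area of $\Sigma \cap \{F_t<1\}$ is never differentiated, and it does not matter whether any sphere meets $\Sigma$ transversally.

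\section{Proof of Theorem \ref{main}}

We take $B^n$ to be open and remove the boundary from $\Sigma$. The hypothesis on $\partial \Sigma$ is used only through the fact that $\Sigma \cap \{|x| \leq r\}$ is compact for each $r<1$. We allow $\Sigma$ to be immersed, in which case flows and areas are taken on the underlying manifold. The symbols $\top$ and $\perp$ denote the components tangential and normal to $\Sigma$.

For $0 < t \leq 1$, put
\[F_t(x) = |x|^2 + \Big ( \frac{1}{t}-1 \Big ) \, |x-y|^2, \qquad U_t = \{x \in \Sigma: F_t(x)<1\}.\]
Thus $F_t(x) \geq |x|^2$ and $U_1 = \Sigma$. On $\Sigma$, consider the differential equation
\begin{equation}
\label{ode}
\frac{dx}{dt} = \frac{1}{2} \, (v-y)^\top, \qquad \text{where } v = \frac{x-y}{t}.
\end{equation}
For $0 < s < t \leq 1$, let $\Phi_{s,t}$ be its flow from time $s$ to time $t$. This map is defined on the open set of points whose trajectories exist on $[s,t]$, and is a diffeomorphism onto its image.

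\begin{lemma}
\label{area}
The map $\Phi_{s,t}$ multiplies areas by $(t/s)^{\frac{k}{2}}$.
\end{lemma}

\textbf{Proof.}
Minimality means that $\operatorname{div}_\Sigma (a^\top) = 0$ for each constant vector $a$, and it implies $\operatorname{div}_\Sigma (x^\top) = k$. So the vector field in (\ref{ode}) has divergence $\frac{k}{2t}$. By Liouville's formula, the Jacobian $J$ of $\Phi_{s,t}$ satisfies $\partial_t J = \frac{k}{2t} \, J$. Since $J=1$ at $t=s$, we get $J = (t/s)^{\frac{k}{2}}$. \\

\begin{lemma}
\label{inclusion}
The map $\Phi_{s,t}$ is defined on all of $U_s$, and $\Phi_{s,t}(U_s) \subset U_t$.
\end{lemma}

\textbf{Proof.}
The Euclidean gradient of $F_t$ is $2(v+y)$, and $\partial_t F_t = -|v|^2$. Hence every solution of (\ref{ode}) satisfies
\begin{equation}
\label{decrease}
\frac{d}{dt} F_t(x(t)) = \langle v+y,(v-y)^\top \rangle - |v|^2 = -|v^\perp|^2 - |y^\top|^2 \leq 0.
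\end{equation}
If $x(s) \in U_s$, it follows that $|x(t)|^2 \leq F_t(x(t)) \leq F_s(x(s)) < 1$ for as long as the solution exists. The solution thus stays in a compact subset of $\Sigma$. It therefore exists on $[s,1]$, and $x(t) \in U_t$. \\

\begin{lemma}
\label{start}
If $m \geq 1$ is the number of sheets of $\Sigma$ through $y$, then
\[\liminf_{s \to 0} s^{-\frac{k}{2}} \, |U_s| \geq m \, |B^k| \, (1-|y|^2)^{\frac{k}{2}}.\]
\end{lemma}

\textbf{Proof.}
Fix $\rho>0$ with $|y|^2+\rho^2<1$. If $s$ is small and $|x-y| < \rho \sqrt{s}$, then $F_s(x) \leq (|y|+\rho\sqrt{s})^2+\rho^2 < 1$. So $U_s$ contains $\Sigma \cap B_{\rho\sqrt{s}}(y)$, which has area $(m+o(1)) \, |B^k| \, \rho^k s^{\frac{k}{2}}$. Now let $s \to 0$, and then $\rho^2 \to 1-|y|^2$. \\

The area bound is now immediate. Lemmas \ref{area} and \ref{inclusion} give
\begin{equation}
\label{comparison}
s^{-\frac{k}{2}} \, |U_s| = t^{-\frac{k}{2}} \, |\Phi_{s,t}(U_s)| \leq t^{-\frac{k}{2}} \, |U_t|.
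\end{equation}
For $t=1$ the right hand side is $|\Sigma|$. Letting $s \to 0$ and using Lemma \ref{start}, we find $|\Sigma| \geq |B^k| \, (1-|y|^2)^{\frac{k}{2}}$.

Assume next that equality holds. By (\ref{comparison}) and Lemma \ref{start}, the function $t^{-\frac{k}{2}} \, |U_t|$ is then constant, and $m=1$. We claim that $(p-y)^\perp = 0$ and $y^\top = 0$ at every point $p \in \Sigma \setminus \{y\}$. Choose $\tau \in (0,1)$ with $F_\tau(p)=1$, and let $x(\cdot)$ be the local solution of (\ref{ode}) with $x(\tau)=p$. If the claim fails at $p$, the inequality in (\ref{decrease}) is strict at time $\tau$, so
\[F_s(x(s)) > 1 > F_t(x(t))\]
for some $s<\tau<t$ close to $\tau$. A small neighborhood $N$ of $x(s)$ is then disjoint from $U_s$ and is mapped into $U_t$ by $\Phi_{s,t}$. Applying Lemma \ref{area} to $U_s \cup N$, we get $s^{-\frac{k}{2}} \, (|U_s|+|N|) \leq t^{-\frac{k}{2}} \, |U_t|$. This contradiction proves the claim.

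The vector field $y-x$ is therefore tangent to $\Sigma$. Its integral curve from a point $p \in \Sigma$ stays in a compact set and runs along the straight segment from $p$ to $y$. This segment thus lies in $\Sigma$, and so $p-y \in T_y \Sigma$. Hence $\Sigma$ lies in the flat disk $D = B^n \cap (y+T_y\Sigma)$. Since $\Sigma$ is proper and $k$-dimensional, it covers $D$, and it does so once because $m=1$. By continuity $y^\top=0$ at $y$ as well, so $D$ is orthogonal to $y$. Theorem \ref{main} is proved. \\

\textbf{Remark.}
As noted in \cite{BH} and \cite{Zhu}, the inequality extends to a stationary $k$-varifold $V$ in $B^n$. In that setting there need not be a flow, but (\ref{decrease}) can be used in weak form, which gives a smoothed version of Zhu's formula. Let $|y|^2<c<c'<1$, and let $\varphi$ be a smooth nonincreasing function with $\varphi=1$ on $(-\infty,c]$ and $\varphi=0$ on $[c',\infty)$. Stationarity, applied to the compactly supported field $\frac{1}{2} \, \varphi(F_t) \, (v-y)$, yields
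\[\frac{d}{dt} \bigg ( t^{-\frac{k}{2}} \int \varphi(F_t) \, dV \bigg ) = -t^{-\frac{k}{2}} \int \varphi'(F_t) \, \big ( |v^\perp|^2+|y^\top|^2 \big ) \, dV \geq 0.\]
Compare $t=1$ with $t \to 0$ as in Lemma \ref{start}, and let $c \to 1$. The mass of $V$ is then at least $\theta \, |B^k| \, (1-|y|^2)^{\frac{k}{2}}$, where $\theta$ is the density of $V$ at $y$.

\end{document}
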